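\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dic}{\overrightarrow{\chi}}
\newcommand{\dig}{\overrightarrow{\mathrm{girth}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\let\le\leqslant
\let\ge\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\title{Polynomial Bounds for Subdigraphs of Large Digirth and Dichromatic Number, in Tournaments and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Charbit and Coulomb proved that a tournament of large enough dichromatic number has a subdigraph of digirth greater than $\ell$ and dichromatic number greater than $k$. The threshold given by their proof is superexponential in $k$. We show that $k^{O(\ell\log^2\ell)}$ suffices, and that the exponent is best possible up to a polylogarithmic factor in $\ell$.

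We also extend the theorem, with bounds polynomial in $k$, to digraphs of bounded independence number, to orientations of chordal graphs, and to digraphs whose out-neighbourhoods have bounded independence number.
\end{abstract}

\section{Introduction}

A graph can have large chromatic number and no short cycle, as Erd\H{o}s~\cite{Erdos59} showed in 1959. Erd\H{o}s and Hajnal~\cite{Erdos69} then asked whether such graphs occur as subgraphs of all graphs of huge chromatic number. R\"odl~\cite{Rodl} gave a positive answer when only triangles are to be avoided, and Steiner~\cite{Steiner} did so for all short odd cycles. In general the answer is negative: Kohlmeyer and Kruer recently constructed graphs of arbitrarily large chromatic number whose $C_4$-free subgraphs are $6$-colourable. Nguyen and Walczak~\cite{NW} give an account of this construction and lower $6$ to $3$.

\medskip

The situation is different for directed cycles. The \emph{dichromatic number} $\dic(D)$ of a digraph $D$ is the smallest number of acyclic sets that cover its vertices~\cite{Erdos79,VNL}, and its \emph{digirth} $\dig(D)$ is the length of a shortest directed cycle (infinite if there is none).

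\begin{theorem}[Charbit \& Coulomb~\cite{CC}]\label{thm:CC}
For all $k\ge 0$ and $\ell\ge 3$, there is a least integer $f(k,\ell)$ such that each tournament $T$ with $\dic(T)\ge f(k,\ell)$ has a subdigraph $H$ with $\dic(H)>k$ and $\dig(H)>\ell$.
\end{theorem}

Charbit and Coulomb conjectured that digirth can be replaced by the girth of the underlying graph. They also showed that this would answer the question of Erd\H{o}s and Hajnal positively, so that conjecture is now known to be false. We strengthen Theorem~\ref{thm:CC} in two other directions: the size of $f$, and the class of host digraphs.

The proof in~\cite{CC} combines a structure theorem of Crew, Fan, Koerts, Moore, and Spirkl~\cite{Crew} with a double induction. The induction alone produces a bound larger than $k!\,\ell^k$, and we know of no better bound in the literature. We prove that $f$ is polynomial in $k$.

\begin{theorem}\label{thm:tour}
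There is a constant $C$ such that $f(k,\ell)\le k^{C\ell\log^2\ell}$ for all $k\ge2$ and $\ell\ge3$.
\end{theorem}

The exponent has to be almost linear in $\ell$.

\begin{theorem}\label{thm:lower}
For all $\ell\ge5$ and $k\ge\ell^2$, we have $f(k,\ell)>k^{\ell/(40\ln(\ell\ln k))}$.
\end{theorem}

Thus the least $e(\ell)$ such that $f(k,\ell)\le k^{e(\ell)}$ for all $k\ge2$ lies between $\Omega(\ell/\log\ell)$ and $O(\ell\log^2\ell)$. Moreover, $f(k,\ell)=k^{\ell^{1+o(1)}}$ throughout the range $\ell^2\le k\le 2^\ell$.

\medskip

Our argument needs much less than a tournament. Assign each edge of the underlying graph of $D$ to one of its two ends, and let $N^*(v)$ be the set of vertices $u$ such that the edge $uv$ is assigned to $v$. We write $\alpha^*(D)$ for the least $a$ such that, for some assignment, no set $N^*(v)$ contains $a+1$ pairwise non-adjacent vertices. (Kammer and Tholey~\cite{KT} study the similar parameter in which $N^*(v)$ must be covered by $a$ cliques.)

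\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let $k\ge2$, $a\ge1$, and $\ell\ge g\ge3$ be integers, and let $D$ be a digraph with $\alpha^*(D)\le a$. Suppose that $g=\ell$, or that $D$ has no induced directed cycle of length greater than $g$. If
\[
\dic(D)\ge k^{Cg\ell\log^2\ell\,\log(2a)},
\]
then $D$ has a subdigraph $H$ with $\dic(H)>k$ and $\dig(H)>\ell$.
\end{theorem}

Theorem~\ref{thm:tour} is the case $a=1$ and $g=3$. As far as we know, even the existence of a threshold is new for the following classes.
\begin{itemize}
\item Digraphs whose underlying graph is chordal. A perfect elimination ordering gives $\alpha^*\le1$, and we can take $g=3$, so the bound is the same as for tournaments.
\item Digraphs of independence number at most $a$. Here $\alpha^*\le a$, and we can take $g=\min(\ell,2a+1)$.
\item Digraphs in which no vertex has $a+1$ pairwise non-adjacent out-neighbours, such as orientations of claw-free graphs when $a=2$. Assigning each edge to the tail of a corresponding arc gives $\alpha^*\le a$, and we take $g=\ell$.
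\end{itemize}
We do not know whether the hypothesis on $\alpha^*$ can be dropped. Doing so would settle a conjecture of Erd\H{o}s and Neumann-Lara.

Section~\ref{sec:preli} contains the notation and a colour reduction lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, without using Theorem~\ref{thm:CC} or~\cite{Crew}, and Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Section~\ref{sec:open} discusses what remains open.

\section{Preliminaries}\label{sec:preli}

We write $[n]=\{1,\dots,n\}$ and $\Z_n=\Z/n\Z$. Logarithms written $\log$ are to base $2$.

\paragraph{Digraphs}
Digraphs are finite and have no loops or parallel arcs, but two opposite arcs are allowed and form a directed cycle of length $2$. Two vertices are \emph{adjacent} if some arc joins them, in either direction. This defines the \emph{underlying graph}, and $\alpha(D)$ denotes its independence number. The subdigraph induced by a set $X$ is $D[X]$. A \emph{$k$-dicolouring} is a colouring of the vertices with $k$ colours and no monochromatic directed cycle.

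We use two elementary facts. A closed directed walk of positive length contains a directed cycle. A shortest directed cycle of a digraph is induced, since any further arc between two of its vertices would create a shorter one.

\paragraph{Colour reduction}
The next lemma is the colour reduction step of Linial~\cite{Linial}, based on the cover-free families of Erd\H{o}s, Frankl, and F\"uredi~\cite{EFF}. We include its short proof.

\begin{lemma}[Linial~\cite{Linial}]\label{lem:linial}
Let $r\ge1$, let $q>3r$ be a prime power, and let $\Sigma$ be the set of polynomials of degree at most $3$ over $\F_q$. Let $G$ be a graph with a proper colouring $v\mapsto P_v\in\Sigma$, and let each edge of $G$ be assigned to one of its ends. If at most $r$ colours appear on each set $N^*(v)$, then $\chi(G)\le q^2$.
\end{lemma}

\begin{proof}
Two distinct members of $\Sigma$ agree on at most three points. Hence for each vertex $v$ there is $z_v\in\F_q$ such that $P_v(z_v)\ne P_u(z_v)$ for all $u\in N^*(v)$. Give $v$ the new colour $(z_v,P_v(z_v))$. If $u\in N^*(v)$ had the same new colour as $v$, then $z_u=z_v$ and $P_u(z_v)=P_v(z_v)$, which is impossible.
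\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $N=\dic(D)$. We write the colours of an optimal dicolouring as words, and use them to define a bounded number $R$ of subdigraphs of large digirth. If all these subdigraphs are $k$-dicolourable, we obtain a new dicolouring of $D$ with roughly $k^R\sqrt N$ colours, and this bounds $N$.

The plan of pulling back a few graphs along an optimal colouring and taking a product colouring is that of Steiner~\cite{Steiner}. It does not apply directly here, because the dichromatic number of a union of digraphs is not bounded in terms of those of its members. To get around this, we show that the arcs of $D$ are of two kinds. An arc of the first kind can be replaced by a walk in most of our subdigraphs. The arcs of the second kind are handled by Lemma~\ref{lem:linial}.

Throughout this section we fix integers $a\ge1$ and $\ell\ge g\ge3$, and we set
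\[
L=\ell+1,\qquad h=\lceil\log(4L)\rceil,\qquad m=\lfloor\log a\rfloor,\qquad s=(4L)^{(h+1)(m+1)+2},\qquad r=4sa.
\]
Let $q$ be a power of $2$ with $3r<q\le6r$, and let $\Sigma$ be as in Lemma~\ref{lem:linial}. We call the elements of $\Sigma$ \emph{letters}. Finally, set
\[
M=|\Sigma|=q^4,\qquad b=\lceil32L\ln M\rceil,\qquad R=2gb.
\]
Since $\ln M\le4\ln(24sa)=O(\log^2\ell\,\log(2a))$, we have
\begin{equation}\label{eq:R}
R=O\big(g\ell\log^2\ell\,\log(2a)\big).
\end{equation}

A map $\pi\colon\Sigma\to\Z_L$ is \emph{balanced} on a set $U\subseteq\Sigma$ if it takes each value at least $|U|/(2L)$ times on $U$. We first choose $R$ maps so that most of them are balanced on any given large set. This is the usual random construction of dispersers and extractors (see~\cite{RT}).

\begin{lemma}\label{lem:balanced}
There are maps $\pi_1,\dots,\pi_R\colon\Sigma\to\Z_L$ such that, for every $U\subseteq\Sigma$ with $|U|\ge(4L)^3$, fewer than $b$ indices $\rho\in[R]$ are such that $\pi_\rho$ is not balanced on $U$.
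\end{lemma}

\begin{proof}
Choose all the values $\pi_\rho(x)$ independently and uniformly. Let $U$ have size $u\ge(4L)^3$. By Chernoff's inequality, a given map fails to be balanced on $U$ with probability at most $Le^{-u/(8L)}$. We have $\binom Rb\le(2eg)^b\le(2eL)^b$ and $u/(16L)\ge4L^2\ge\ln(2eL^2)$. So the probability that at least $b$ maps fail is at most
\[
\big(2eL^2e^{-u/(8L)}\big)^b\le e^{-bu/(16L)}\le M^{-2u}.
\]
There are at most $M^u$ sets of size $u$, and $\sum_{u\ge2}M^{-u}<1$. Hence some choice works for all $U$.
\end{proof}

We fix such maps from now on. The next lemma shows that, for most of them, a large digraph of small independence number has a walk that goes twice around $\Z_L$. The repeated splitting in its proof is a standard device going back to Erd\H{o}s and Hajnal~\cite{EH89}.

\begin{lemma}\label{lem:walk}
Let $J$ be a digraph with $V(J)\subseteq\Sigma$, $|V(J)|\ge s$, and $\alpha(J)\le a$. For all but fewer than $2b$ indices $\rho\in[R]$, there is a directed walk $x_1\cdots x_{2L}$ in $J$ such that $\pi_\rho(x_i)\equiv i\pmod L$ for all $i\in[2L]$.
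\end{lemma}

\begin{proof}
Let $\beta=1/(4L)$ and $\eps=\beta^{h+1}$. Start with $U=V(J)$. Suppose that $U$ contains two disjoint sets of size at least $\eps|U|$ with no arc between them in either direction. Their independence numbers sum to at most $\alpha(J[U])$, so we can replace $U$ by one of them and at least halve $\alpha(J[U])$. This can happen at most $m$ times. We therefore reach a set $U$ with $|U|\ge\eps^ms$ such that
\begin{equation}\label{eq:joined}
\text{any two disjoint subsets of $U$ of size at least $\eps|U|$ are joined by an arc.}
\end{equation}
Note that $\beta^h|U|\ge\beta^h\eps^ms=(4L)^3$.

We will show that, for all but fewer than $2b$ indices $\rho$, there are a real $\theta>0$ and sets $W_1,\dots,W_{2L}\subseteq U$ such that:
\begin{enumerate}
\item[(i)] for $i\in[2L]$, we have $|W_i|\ge2\theta$, and $\pi_\rho$ takes the value $i \bmod L$ on all of $W_i$;
\item[(ii)] for $i<2L$, if $A\subseteq W_i$ and $B\subseteq W_{i+1}$ have size at least $\theta$, then some arc goes from $A$ to $B$.
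\end{enumerate}
This is enough. Indeed, let $Z_1=W_1$, and let $Z_{i+1}$ be the set of vertices of $W_{i+1}$ with an in-neighbour in $Z_i$. If $|Z_i|\ge\theta$, then $|W_{i+1}\setminus Z_{i+1}|<\theta$ by~(ii), and so $|Z_{i+1}|\ge\theta$ by~(i). Thus $Z_{2L}$ is not empty, which gives the walk.

Call a set $W\subseteq U$ \emph{mixing} if, for all disjoint $A,B\subseteq W$ of size at least $\beta|W|$, some arc goes from $A$ to $B$. There are two cases.

\medskip

Suppose first that some mixing set $W$ has size at least $\beta^h|U|$. By Lemma~\ref{lem:balanced}, the map $\pi_\rho$ is balanced on $W$ for all but fewer than $b$ indices $\rho$. For such an index, (i) and (ii) hold with $\theta=\beta|W|$ and $W_i=W\cap\pi_\rho^{-1}(i \bmod L)$.

\medskip

Suppose now that there is no such set. We claim that for each $0\le i\le h$, there is a sequence of $2^i$ disjoint subsets of $U$, each of size at least $\beta^i|U|$, with no arc from a later set to an earlier one. For $i=0$ take $U$ itself. Given the sequence for some $i<h$, each of its sets $W$ fails to be mixing. So $W$ contains disjoint sets $A,B$ of size at least $\beta|W|$ with no arc from $A$ to $B$. Replacing each $W$ by $B,A$, in this order, gives the sequence for $i+1$.

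Let $B_1,\dots,B_{2^h}$ be the sequence for $i=h$. Each $B_j$ has size at least $(4L)^3$, so there are fewer than $2^hb$ pairs $(\rho,j)$ such that $\pi_\rho$ is not balanced on $B_j$. Hence, for all but fewer than $2b$ indices $\rho$, the map $\pi_\rho$ is balanced on at least $2^{h-1}\ge2L$ of these sets. For such an index, choose $j_1<\dots<j_{2L}$ with $\pi_\rho$ balanced on each $B_{j_i}$, and put
\[
W_i=B_{j_i}\cap\pi_\rho^{-1}(i \bmod L)\qquad\text{and}\qquad\theta=\eps|U|.
\]
Then $|W_i|\ge2\beta|B_{j_i}|\ge2\theta$, which gives~(i). Property~(ii) follows from~\eqref{eq:joined}, as no arc goes from $W_{i+1}$ to $W_i$.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:main}
Let $k\ge1$, and let $D$ be a digraph with $\alpha^*(D)\le a$ and $N=\dic(D)\ge2$. Suppose that every subdigraph of $D$ of digirth greater than $\ell$ is $k$-dicolourable. Then $V(D)$ can be partitioned into at most $k^R\sqrt{MN}$ sets, each inducing a digraph of digirth greater than $g$.
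\end{lemma}

\begin{proof}
Fix an assignment of the edges that witnesses $\alpha^*(D)\le a$. Let $t=\lceil\log_MN\rceil$, so that $N\le M^t\le MN$. We can then choose a dicolouring $w\colon V(D)\to\Sigma^t$, and we write $w_j(v)$ for the $j$-th letter of the word $w(v)$. If $w(u)\ne w(v)$, the \emph{level} of the pair $u,v$ is the least $j$ such that $w_j(u)\ne w_j(v)$.

For $\rho\in[R]$, let $H_\rho$ be the spanning subdigraph of $D$ that keeps an arc $uv$ if either
\begin{itemize}
\item $w(u)=w(v)$, or
\item $uv$ has level $j$ for some $j\in[t]$, and $\pi_\rho(w_j(v))=\pi_\rho(w_j(u))+1$ in $\Z_L$.
\end{itemize}

\begin{claim}\label{cl:girth}
Each $H_\rho$ has digirth greater than $\ell$.
\end{claim}

Let $Q$ be a directed cycle of $H_\rho$. As $w$ is a dicolouring, it is not constant on $Q$. Let $j$ be the least index such that $w_j$ is not constant on $Q$. Along an arc of $Q$, either $w_j$ does not change, or the arc has level $j$ and $\pi_\rho\circ w_j$ increases by $1$. The number of arcs of the second type is positive and divisible by $L$. So $Q$ has length at least $L=\ell+1$, which proves the claim.

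\medskip

By hypothesis, each $H_\rho$ has a $k$-dicolouring. The product of these $R$ colourings partitions $V(D)$ into at most $k^R$ sets, each of which is acyclic in every $H_\rho$. Let $X$ be one of these sets. It suffices to colour $X$ with $q^{2t}=M^{t/2}\le\sqrt{MN}$ colours so that no directed cycle of $D[X]$ of length at most $g$ is monochromatic.

Say that an arc $uv$ of $D[X]$ is \emph{thick} if, for all but fewer than $2b$ indices $\rho\in[R]$, there is a directed walk from $u$ to $v$ in $H_\rho[X]$. The other arcs of $D[X]$ are \emph{thin}. An arc whose ends have the same word lies in every $H_\rho$ and is thick. So every thin arc has a level.

\begin{claim}\label{cl:cycle}
Every directed cycle of $D[X]$ of length at most $g$ contains a thin arc.
\end{claim}

Suppose that all the arcs of such a cycle are thick. Together they exclude fewer than $2gb=R$ indices. So for some $\rho$, each of them can be replaced by a directed walk in $H_\rho[X]$ with the same ends. This gives a closed directed walk of positive length in the acyclic digraph $H_\rho[X]$, a contradiction.

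\medskip

For $j\in[t]$, let $G_j$ be the graph on $X$ in which two vertices are adjacent if they are joined by a thin arc of level $j$. Note that $w_j$ is a proper colouring of $G_j$.

\begin{claim}\label{cl:few}
For all $j\in[t]$ and $v\in X$, the map $w_j$ takes at most $r$ values on the set of $G_j$-neighbours of $v$ that lie in $N^*(v)$.
\end{claim}

Suppose that it takes more than $r=4sa$ values, and pick one such neighbour for each value. Then there is a set $Y$ of more than $2sa$ of the chosen vertices such that either $vy$ is a thin arc for all $y\in Y$, or $yv$ is a thin arc for all $y\in Y$. The words of the vertices of $Y\cup\{v\}$ have the same first $j-1$ letters, and their $j$-th letters are pairwise distinct. So any two of these vertices form a pair of level $j$. Also, $\alpha(D[Y])\le a$ because $Y\subseteq N^*(v)$.

The digraph $D[Y]$ has a vertex of in-degree at least $s$. Otherwise every non-empty subgraph of its underlying graph would have average degree less than $2s$. That graph would then be $2s$-colourable, giving $|Y|\le2sa$. In the same way, $D[Y]$ has a vertex of out-degree at least $s$.

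If the thin arcs go from $v$ to $Y$, let $u\in Y$ have in-degree at least $s$ in $D[Y]$, let $S$ be its in-neighbourhood in $Y$, and put $(y,z)=(v,u)$. If they go from $Y$ to $v$, let $u\in Y$ have out-degree at least $s$ in $D[Y]$, let $S$ be its out-neighbourhood in $Y$, and put $(y,z)=(u,v)$. In both cases $yz$ is a thin arc, $|S|\ge s$, and $yx$ and $xz$ are arcs of $D$ for every $x\in S$.

Since $w_j$ is injective on $S$, we may identify each vertex of $S$ with its $j$-th letter and apply Lemma~\ref{lem:walk} to $D[S]$. For all but fewer than $2b$ indices $\rho$, we get a directed walk $x_1\cdots x_{2L}$ in $D[S]$ with $\pi_\rho(w_j(x_i))\equiv i\pmod L$ for all $i$. Choose $i\in[L]$ and $i'\in\{i,\dots,i+L-1\}$ such that
\[
i\equiv\pi_\rho(w_j(y))+1\qquad\text{and}\qquad i'\equiv\pi_\rho(w_j(z))-1\pmod L.
\]
Every arc of the walk $y\,x_i\cdots x_{i'}\,z$ has level $j$ and increases $\pi_\rho\circ w_j$ by $1$. So this is a directed walk from $y$ to $z$ in $H_\rho[X]$. Hence $yz$ is thick, a contradiction that proves the claim.

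\medskip

By Claim~\ref{cl:few} and Lemma~\ref{lem:linial}, each graph $G_j$ is $q^2$-colourable. The product of these $t$ colourings uses at most $q^{2t}$ colours, and gives different colours to the two ends of every thin arc. By Claim~\ref{cl:cycle}, no directed cycle of $D[X]$ of length at most $g$ is monochromatic, as required.
\end{proof}

It remains to put the bounds together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\dic(D)\ge2$, and suppose that every subdigraph of $D$ of digirth greater than $\ell$ is $k$-dicolourable. Consider the partition given by Lemma~\ref{lem:main}. If $g=\ell$, then each part is $k$-dicolourable by assumption. If $D$ has no induced directed cycle of length greater than $g$, then each part is acyclic, because a shortest directed cycle in it would be induced. In both cases
\[
N\le k^{R+1}\sqrt{MN},\qquad\text{that is,}\qquad N\le Mk^{2R+2}.
\]
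As $k\ge2$ and $R\ge\log M$, we get $N\le k^{3R+2}$. By~\eqref{eq:R}, this contradicts the assumed lower bound on $\dic(D)$ when the absolute constant $C$ is large enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We show that a digraph of large digirth on few vertices has small dichromatic number, and then take a random tournament. The ball-growing method in the next lemma goes back to Seymour~\cite{Seymour}. For related estimates, see Keevash, Li, Mohar, and Reed~\cite{KLMR}, and Haeupler, Hlad\'ik, Wang, and Zhang~\cite{HHWZ} for radii as small as ours.

\begin{lemma}\label{lem:ball}
Let $n,p\ge1$ be integers, and let $0<\eps<1$ satisfy $(1-\eps)^p\ln n\le\ln(3/2)$. Every digraph $H$ with at most $n$ vertices and $\dig(H)>2p$ satisfies $\dic(H)\le n^\eps\ln n+1$.
\end{lemma}

\begin{proof}
We first prove by induction on $\nu=|V(H)|$ that $H$ has an acyclic set of size at least $\nu^{1-\eps}$. This is clear for $\nu\le1$, so let $\nu\ge2$ and fix a vertex $v$.

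Since $\dig(H)>2p$, the out-ball and the in-ball of radius $p$ around $v$ meet only in $v$. One of them therefore has at most $\lfloor(\nu+1)/2\rfloor\le2\nu/3$ vertices. By reversing all arcs if necessary, we may assume that it is the out-ball. Let $B_i$ be the set of vertices at distance at most $i$ from $v$, and let $x_i=\ln(\nu/|B_i|)$. Then
\[
x_p\ge\ln(3/2)\ge(1-\eps)^p\ln\nu=(1-\eps)^px_0.
\]
So $x_{i+1}\ge(1-\eps)x_i$ for some $0\le i<p$, which means that $|B_i|^{1-\eps}\ge\nu^{-\eps}|B_{i+1}|$.

No arc goes from $B_i$ to $V(H)\setminus B_{i+1}$, and both sets have fewer than $\nu$ vertices. By induction we find a large acyclic set in each. Their union is acyclic and has size at least
\[
|B_i|^{1-\eps}+(\nu-|B_{i+1}|)^{1-\eps}\ge\nu^{-\eps}|B_{i+1}|+\nu^{-\eps}(\nu-|B_{i+1}|)=\nu^{1-\eps}.
\]

We can thus repeatedly remove an acyclic set containing at least a proportion $n^{-\eps}$ of the remaining vertices. After $i$ steps at most $n\exp(-in^{-\eps})$ vertices remain, and this is less than $1$ as soon as $i>n^\eps\ln n$.
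\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Lambda=\ln(\ell\ln k)\ge1$ and $\gamma=\ell/(20\Lambda)$. We must show that $f(k,\ell)>k^{\gamma/2}$. A tournament of dichromatic number exactly $k$ shows that $f(k,\ell)>k$, so we may assume that $\gamma>2$. Put
\[
n=\lfloor k^\gamma\rfloor,\qquad p=\lfloor\ell/2\rfloor\ge2\ell/5,\qquad\eps=\Lambda/p\le1/(8\gamma).
\]
We have $(1-\eps)^p\le e^{-\Lambda}=1/(\ell\ln k)$ and $\ln n\le(\ell\ln k)/20$, so Lemma~\ref{lem:ball} applies. Moreover $n^\eps\le k^{1/8}$, and the inequalities $\ell\le k^{1/2}$ and $\ln k\le4k^{1/4}$ give $\ln n\le k^{3/4}/5$. Hence every digraph with at most $n$ vertices and digirth greater than $\ell$ has dichromatic number at most $k/5+1\le k$.

Erd\H{o}s and Moser~\cite{EM} showed that some tournament $T$ on $n$ vertices has no acyclic set of more than $2\log n+1$ vertices. As $n\ge k^2\ge625$, we get
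\[
\dic(T)\ge\frac{n}{2\log n+1}\ge\sqrt{n+1}>k^{\gamma/2}.
\]
Every subdigraph of $T$ of digirth greater than $\ell$ is $k$-dicolourable, so $f(k,\ell)>\dic(T)$.
\end{proof}

\section{On arbitrary digraphs}\label{sec:open}

The natural common generalisation of our results is the following question, which we have not been able to settle.

\begin{problem}\label{prob:all}
Given $k$ and $\ell$, does every digraph of large enough dichromatic number have a subdigraph $H$ with $\dic(H)>k$ and $\dig(H)>\ell$?
\end{problem}

Replacing each edge of a graph $G$ by two opposite arcs gives a digraph of dichromatic number $\chi(G)$. Its subdigraphs of digirth greater than $2$ are the orientations of subgraphs of $G$. So a positive answer, even for $\ell=2$, would prove the conjecture of Erd\H{o}s and Neumann-Lara~\cite{Erdos79} that graphs of large chromatic number have orientations of large dichromatic number. Mohar and Wu~\cite{MW} proved the fractional version of that conjecture. For fixed $k$ and $\ell$, the threshold in Theorem~\ref{thm:main} is polynomial in $a$. Hence any family of counterexamples to Problem~\ref{prob:all} must satisfy $\alpha^*(D)\ge\dic(D)^c$ for some $c=c(k,\ell)>0$, once $\dic(D)$ is large.

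For tournaments, our two bounds are far apart in two regimes. When $\ell$ is fixed and $k$ tends to infinity, Theorem~\ref{thm:lower} becomes trivial, and we do not know the true degree of growth of $f(k,\ell)$. When $k\ge2$ is fixed, Theorem~\ref{thm:tour} gives $2^{O(\ell\log^2\ell)}$, and we do not know whether $f(k,\ell)$ is polynomial in $\ell$.

\end{document}
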